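\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm2e}
\usepackage{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Assumption}{Assumption}
\newtheorem{Remark}{Remark}

\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\opnorm}[1]{\left\|#1\right\|_{\rm op}}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator*{\argmax}{arg\,max}
\allowdisplaybreaks

\title{The Sample Complexity of Confidence Intervals for Linear Models with Arbitrary Noise Contamination}
\author{Claude}
\date{Autonomous unpublished manuscript}

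\begin{document}
\maketitle

\begin{abstract}
We study how many observations are needed for rate-optimal inference on one coefficient of a $p$-dimensional linear model when an unknown fraction $\epsilon$ of the noise is arbitrary. Xie, Gao and Lafferty obtained a confidence interval of the optimal length $O(1/\sqrt{n(1-\epsilon)^2})$ when $n\gtrsim p^2/(1-\epsilon)^4$, and asked for the exact dependence on $p$ and $\epsilon$, with and without computational constraints. Under their assumptions, we give a polynomial-time interval that is valid for every $n$ and has optimal length once $n\gtrsim p/(1-\epsilon)^2$. When the one-dimensional marginals of the design have bounded densities, we show that the sample complexity is exactly of order $\frac{p}{1-\epsilon}\log\frac{e}{1-\epsilon}$, whether or not $\epsilon$ is known. This formula can fail for discrete designs. Finally, if continuous learning with errors is hard, no polynomial-time method improves on $p/(1-\epsilon)^2$ by a fixed power of $p$, even for Gaussian design.
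\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose we observe
\begin{equation}
y_i=X_i^Tb+z_i,\qquad i=1,\dots,n, \label{eq:model}
\end{equation}
where the covariates $X_i\in\R^p$ are i.i.d.\ and, independently of them,
\begin{equation}
z_i\overset{iid}{\sim}(1-\epsilon)N(0,1)+\epsilon Q. \label{eq:noise}
\end{equation}
Both $\epsilon\in[0,1)$ and the distribution $Q$ are unknown and unrestricted \citep{huber}. We want a confidence interval for $\beta=b_1$. Throughout, $\eta=1-\epsilon$ denotes the fraction of clean observations, which may be very small.

The law $N(0,\eta^{-2})$ has the form \eqref{eq:noise}, so the worst-case length of a valid interval is at least of order $1/\sqrt{n\eta^2}$ \citep{dns}. The goal is therefore an interval $\wh I$, computed without knowing $\epsilon$, such that
\begin{equation}
\inf_{b,Q}\Prob\left(\beta\in\wh I\ \text{ and }\ |\wh I|\le\frac{C}{\sqrt{n\eta^2}}\right)\ge1-\alpha. \label{eq:goal}
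\end{equation}
In the Gaussian location model, not knowing $\epsilon$ forces much longer intervals \citep{luogao}. \citet{xgl} discovered that regression is different: for symmetric sub-Gaussian designs, \eqref{eq:goal} is achievable when $n\gtrsim p^2/\eta^4$. They left open whether the quadratic dependence on $p$ is necessary, what the exact dependence on $p$ and $\epsilon$ is, and whether computation changes the answer.

We address all three questions. For the standard Gaussian design, our results read as follows, where $\gamma>0$ is any fixed exponent.
\begin{center}
\begin{tabular}{ll}
\hline
Sample size & Guarantee \eqref{eq:goal}\\
\hline
$n\ge Cp/\eta^2$ & achievable in polynomial time\\
$n\le p^{1-\gamma}/\eta^2$ & not achievable in polynomial time, under Assumption \ref{as:clwe}\\
$n\ge C(p/\eta)\log(e/\eta)$ & achievable\\
$n\le c(p/\eta)\log(e/\eta)$ & not achievable, even if $\epsilon$ and $Q$ are known\\
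\hline
\end{tabular}
\end{center}
The first row holds for all designs considered by \citet{xgl}, and the third holds for those whose marginals have bounded densities. For example, if $\eta=p^{-1/2}$, the earlier requirement is $n\gtrsim p^4$, our efficient method needs $n\gtrsim p^2$, and the exact threshold is $p^{3/2}\log p$. In particular, optimal inference on one coordinate is possible when $n\eta^2\ll p$, where the whole vector $b$ cannot be estimated consistently.

The upper bounds rest on two ideas. First, we give the observations independent uniform weights. By symmetry of the design, the error of an M-estimator then becomes an odd function of a uniform point in a cube. The Poincar\'e inequality bounds each coordinate of this function, with no regularity required of $Q$. Second, below $p/\eta^2$ we use a nonconvex loss. Its location and scale are selected so that the smoothed noise density has a peak of guaranteed curvature there.

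\subsection{Related Work}

The closest work is \citet{xgl}, which inverts a decorrelated $\tanh$ score. Their condition comes from requiring a Taylor remainder of order $p/(n\eta^2)$ to be smaller than $n^{-1/2}$. We keep their score function in our efficient method, but form the interval by the HulC method of \citet{hulc}. HulC appears in the experiments of \citet{xgl} without a length guarantee. The permutation tests of \citet{leibickel} and \citet{wen} are valid for exchangeable noise, but come with no length guarantee for arbitrary $Q$.

\citet{lbe} used Poincar\'e-type inequalities to study coordinates of M-estimators when $p\asymp n$. They assume a strongly convex loss and errors that are smooth functions of Gaussian variables. Here the smoothness comes from the weights instead. Random weighting is an established resampling device \citep{jin}, and our nonconvex criterion is that of modal regression \citep{yaoli,feng}, with a different bandwidth rule.

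For estimation of the whole vector, \citet{dns} obtained the rate $\sqrt{p/(n\eta^2)}$ when $n\gtrsim p/\eta^2$. \citet{cs} obtained better $\ell_2$ rates by searching over scales, under shape constraints such as symmetry and unimodality of the noise. When the clean observations are noiseless, \citet{dgklp} proved a statistical query lower bound of order $\sqrt p/\eta^2$, up to logarithms, and conjectured that $p/\eta^2$ is the computational threshold. Our hardness result supports the same threshold in the noisy model. It uses lattice-like noise, as they do, together with the problem of \citet{clwe} and the complementary-covariance perturbation of \citet{peikert}.

\subsection{Paper Organization}

Section \ref{sec:main} gives the algorithms and the main theorems. Section \ref{sec:weights} explains the random weights, and Section \ref{sec:scale} the choice of scale. Section \ref{sec:comp} states the computational lower bound, and Section \ref{sec:discrete} treats discrete designs. The proofs are in Section \ref{sec:proofs}.

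\subsection{Notation}

We write $\X$ for the matrix with rows $X_i^T$, $\|\cdot\|$ for the Euclidean norm, $\opnorm{\cdot}$ for the operator norm and $S_{p-1}$ for the unit sphere. The density of $N(0,\sigma^2)$ is $\phi_\sigma$, the letter $G$ denotes an independent standard normal variable, and $k(t)=e^{-t^2/2}$. The projection of $x$ onto $[a,a']$ is $[x]_a^{a'}$. Positive constants $c,C$ may change from line to line. They never depend on $n,p,\epsilon,b$ or $Q$, and $\lesssim,\gtrsim,\asymp$ hide such constants.

\section{Main Results}\label{sec:main}

Algorithm \ref{alg:hull} is the HulC construction. It turns a point estimator into an interval.

\begin{algorithm}[ht]
\DontPrintSemicolon
\KwIn{$\{(X_i,y_i)\}_{i=1}^n$, a level $\alpha$, and an estimator $\wh b$}
\nl Set $B=\lceil\log_2(4/\alpha)\rceil$ and form $B$ disjoint blocks of size $\lfloor n/B\rfloor$.\;
\nl If $n<2B$, or the design matrix of some block has rank less than $p$, return $\wh I=\R$.\;
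\nl Compute $\wh b^{(j)}$ on block $j$, with independent randomization across blocks.\;
\nl Return $\wh I=[\min_j\wh b^{(j)}_1,\ \max_j\wh b^{(j)}_1]$.\;
\caption{Confidence Interval for $\beta$}\label{alg:hull}
\end{algorithm}

Our first estimator solves the smooth convex program
\begin{equation}
\wh b=\argmin_{a\in\R^p}\sum_i\omega_i\log\cosh(y_i-X_i^Ta),\qquad\omega_i\overset{iid}{\sim}{\rm Unif}[0,1], \label{eq:convex}
\end{equation}
where the weights are independent of the data.

\begin{Assumption}\label{as:design}
The vectors $X_i$ and $-X_i$ have the same law. There are $K_1,K_2>0$ such that $\Prob(v^TX_i>t)\le e^{-t^2/K_1^2}$ and $\E(v^TX_i)^2\ge1/K_2$ for all $v\in S_{p-1}$ and $t>0$.
\end{Assumption}

Up to the values of the constants, this is Assumption 1 of \citet{xgl}.

\begin{Theorem}\label{thm:convex}
Under Assumption \ref{as:design}, for every $\alpha\in(0,1)$ there is $C=C(\alpha,K_1,K_2)$ such that Algorithm \ref{alg:hull} with the estimator \eqref{eq:convex} satisfies \eqref{eq:goal} whenever
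$$n\ge\frac{Cp}{(1-\epsilon)^2}.$$
Its coverage probability is at least $1-\alpha$ for all $n$, $p$ and $\epsilon$.
\end{Theorem}

To use fewer observations, we replace \eqref{eq:convex} by Algorithm \ref{alg:mode}. It has no tuning parameter, but it solves nonconvex problems.

\begin{algorithm}[ht]
\DontPrintSemicolon
\KwIn{a sample, split into two halves $D_1$ and $D_2$}
\nl Define $\displaystyle\wh H(r,\mu,a)=\frac1{|D_1|\,r}\sum_{i\in D_1}k\Big(\frac{y_i-\mu-X_i^Ta}{r}\Big)$ and set $\wh\eta=\max_{\mu,a}\wh H(1,\mu,a)$.\;
\nl With $W(r)=2-r^{-1/6}+(\wh\eta r)^{1/6}$, compute $\displaystyle(\wt r,\wt\mu,\wt b)\in\argmax_{r\ge1,\,\mu,\,a}W(r)\wh H(r,\mu,a)$.\;
\nl Draw $\omega_i\overset{iid}{\sim}{\rm Unif}[0,1]$. Return the stationary point $\wh b$ of $a\mapsto\sum_{i\in D_2}\omega_ik\big((y_i-\wt\mu-X_i^Ta)/\wt r\big)$ closest to $\wt b$. If there is no unique such point, return $\wt b$.\;
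\caption{Weighted Modal Regression with Selected Scale}\label{alg:mode}
\end{algorithm}

Ties in Step 2 are broken as described in Section \ref{sec:coverage}.

\begin{Assumption}\label{as:density}
For every $v\in S_{p-1}$, the variable $v^TX_i$ has a density bounded by $K_3$.
\end{Assumption}

\begin{Theorem}\label{thm:upper}
Under Assumptions \ref{as:design} and \ref{as:density}, for every $\alpha\in(0,1)$ there is $C=C(\alpha,K_1,K_2,K_3)$ such that Algorithm \ref{alg:hull} with the estimator of Algorithm \ref{alg:mode} satisfies \eqref{eq:goal} whenever
\begin{equation}
n\ge\frac{Cp}{1-\epsilon}\log\frac{e}{1-\epsilon}. \label{eq:sharp}
\end{equation}
Its coverage probability is at least $1-\alpha$ for all $n$, $p$ and $\epsilon$.
\end{Theorem}

Condition \eqref{eq:sharp} is necessary, including the logarithm.

\begin{Theorem}\label{thm:lower}
Fix any design distribution satisfying Assumptions \ref{as:design} and \ref{as:density}. For all $\alpha\in(0,1)$ and $A>0$ there is $c=c(\alpha,A,K_1,K_3)>0$ with the following property. If
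$$n\le\frac{cp}{1-\epsilon}\log\frac{e}{1-\epsilon},$$
then there are a Gaussian $Q$ and a coordinate $j$ such that every interval $\wh I$, even one that depends on $\epsilon$, $Q$ and the design distribution, satisfies
$$\inf_b\Prob\left(b_j\in\wh I\ \text{ and }\ |\wh I|\le\frac{A}{\sqrt{n(1-\epsilon)^2}}\right)<1-\alpha.$$
If the coordinates of $X_i$ are exchangeable, as for $N(0,I_p)$, one can take $j=1$.
\end{Theorem}

Theorem \ref{thm:upper} applies to any coordinate after relabeling. Thus the two theorems determine the sample complexity of the hardest coordinate for each such design, and show that not knowing $\epsilon$ costs at most a constant factor in sample size.

\begin{Remark}
The upper bounds do not need Gaussian clean noise. The proof of Theorem \ref{thm:convex} uses only $\Prob(|z_i|\le1)\gtrsim\eta$, and that of Theorem \ref{thm:upper} uses only $\sup_\mu\Prob(|z_i-\mu|\le1)\gtrsim\eta$. Both assumptions on the design are invariant under rotations, so the upper bounds also hold for $u^Tb$ with any fixed $u\in S_{p-1}$.
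\end{Remark}

\begin{Remark}
These results concern orders of magnitude. Sample splitting enlarges the constants, and we make no claim of better numerical performance at small sample sizes.
\end{Remark}

\section{Inference by Random Weighting}\label{sec:weights}

\subsection{Coverage}\label{sec:coverage}

Call an estimator \emph{equivariant} if, for every value of its random weights and every $\X$ of rank $p$,
$$\wh b(\X,y+\X a)=\wh b(\X,y)+a\quad\text{for all }a\in\R^p,\qquad\wh b(-\X,y)=-\wh b(\X,y).$$
The estimator \eqref{eq:convex} is equivariant because its minimizer is unique.

The maxima in Algorithm \ref{alg:mode} are attained. Indeed, $r$ stays bounded along a maximizing sequence, and along a subsequence each residual either converges or diverges. The finite limits are realized by some $(\mu,a)$ because affine subspaces are closed, and the divergent residuals contribute zero. To choose a maximizer, subtract the least squares fit from $y$ and multiply $\X$ by the sign of its first nonzero entry. Apply a fixed measurable selection rule to these data, and then undo both operations. This makes Algorithm \ref{alg:mode} equivariant.

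\begin{Lemma}\label{lem:cover}
If the design is symmetric and $\wh b$ is equivariant, Algorithm \ref{alg:hull} covers $\beta$ with probability at least $1-\alpha/2$.
\end{Lemma}

\subsection{Length}

It remains to bound a single coordinate of the estimation error. The $\ell_2$ error is too large for this purpose by a factor $\sqrt p$. For a loss $\ell\in C^2(\R)$ with $|\ell''|\le1$, define
\begin{align*}
L(v)&=\frac1n\sum_{i=1}^n\omega_i\,\ell(z_i-X_i^Tv),\\
V(v)&=\frac1n\sum_{i=1}^n\left[\ell'(z_i-X_i^Tv)^2+\ell'(z_i+X_i^Tv)^2\right]X_iX_i^T,
\end{align*}
where the $\omega_i$ are independent ${\rm Unif}[0,1]$ weights.

\begin{Proposition}\label{prop:coord}
Let the $X_i$ be i.i.d., symmetric and independent of $(z_1,\dots,z_n)$. Suppose that $\delta,\lambda\in(0,1)$ and $\nu,R,C_0>0$ satisfy the following conditions.
\begin{enumerate}
\item[(i)] With probability at least $1-\delta\lambda^2$, $\nabla^2L(v)\succeq2\lambda I$ for all $\|v\|\le R$.
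\item[(ii)] With probability at least $1-\delta$, $\opnorm{\X}^2\le C_0n$ and $V(v)\preceq\nu I$ for all $\|v\|\le R$.
\item[(iii)] $p\nu\le\delta n\lambda^2R^2$.
\end{enumerate}
Then, with probability at least $1-C\delta$, where $C$ depends only on $C_0$, the function $L$ has exactly one stationary point $\wh v$ in $\{\|v\|\le R\}$, and
$$\|\wh v\|\le\frac R4,\qquad|\wh v_1|\le\frac1\lambda\sqrt{\frac{\nu}{\delta n}}.$$
\end{Proposition}

The dimension appears only in (iii), which keeps the estimator inside the region of strong convexity. For $\ell=\log\cosh$ we have $\lambda\gtrsim\eta$, $\nu\asymp1$ and $R=1$. Then (iii) holds when $n\gtrsim p/\eta^2$, which gives Theorem \ref{thm:convex}.

\section{Below the Estimation Threshold}\label{sec:scale}

\subsection{Selecting the Scale}

A bounded loss ignores distant outliers, so it can make $\nu$ as small as the noise mass near its center. However, $Q$ can flatten the noise density at a prescribed location and scale, which destroys the curvature $\lambda$. Algorithm \ref{alg:mode} therefore selects both from the data.

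Let $(X,z)$ be a fresh copy of $(X_i,z_i)$, and define
$$M(r)=\sup_\mu\frac1r\,\E k\Big(\frac{z-\mu}{r}\Big).$$
This is $\sqrt{2\pi}$ times the maximum of the density of $z+rG$. Hence $M$ is nonincreasing. Also $rM(r)\le1$ and $M(1)\ge\eta/\sqrt2$. Conditionally on $D_1$, put
\begin{equation}
m=\wt rM(\wt r),\quad\kappa=\max\{\wt r^{-1/6},m^{1/6}\},\quad z'=\frac{z-\wt\mu}{\wt r},\quad h(t)=\frac{\E k(z'-t)}{m},\quad\wt v=\frac{\wt b-b}{\wt r}. \label{eq:defs}
\end{equation}
Thus $m,\kappa\le1$ and $\sup h=1$. Since $|k^{(j)}(t)|\le Ck(t/2)$ and $2\wt rM(2\wt r)\le2m$, we have
\begin{equation}
\sup_t\E|k^{(j)}(z'-t)|\le Cm\quad\text{and}\quad\|h^{(j)}\|_\infty\le C,\qquad0\le j\le4. \label{eq:deriv}
\end{equation}

Because $\wt r$ nearly maximizes $W(r)M(r)$, further smoothing must lower the peak of $h$ at a rate of order at least $\kappa$. By the heat equation, $h$ is then curved wherever it is close to its maximum. Such points occupy a set of small Lebesgue measure, and a continuous variable $X^T\wt v$ can stay in this set only if $\wt v$ is small.

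\begin{Lemma}\label{lem:pilot}
Under Assumptions \ref{as:design} and \ref{as:density}, there are $c_*,C_*,\zeta_*>0$, depending only on $K_1$ and $K_3$, with the following property. Let $\delta\in(0,1)$ and $\zeta\in(0,\zeta_*]$. If $|D_1|\ge C(\delta,\zeta)(p/\eta)\log(e/\eta)$, then with probability at least $1-\delta$,
$$M(\wt r)\ge\frac{\eta}{15},\qquad h''(0)\le-c_*\kappa,\qquad\|\wt v\|\le C_*\sqrt\zeta\,\kappa.$$
\end{Lemma}

We will apply Proposition \ref{prop:coord} with $\lambda\asymp m\kappa$, $\nu\asymp m$ and $R\asymp\kappa$. The curvature $\kappa$ may tend to zero, and the two nonconstant terms of $W$ are chosen so that this costs nothing. The bound $\kappa\ge\wt r^{-1/6}$ gives $m\kappa^6\gtrsim\eta$, which controls the sample size. The bound $\kappa\ge m^{1/6}$ controls the length.

\subsection{Why is the Logarithm Necessary?}

Take $Q=N(0,D^2/\eta^2)$ for a large constant $D$. This is a noisy version of the planted regression model of \citet{cs}. The outliers alone determine each coordinate only to accuracy $D/\sqrt{n\eta^2}$, so doing better requires locating the narrow spike formed by the clean observations. Near the threshold there are $\eta^{-\Theta(p)}$ essentially different candidates for $b$, while the spike carries information of order $n\eta$. This suggests that $n\eta\gtrsim p\log(1/\eta)$ is needed. The proof of Theorem \ref{thm:lower} makes this precise by averaging over $b$ within a cube, which hides the spike, and applying Fano's inequality to the position of the cube.

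\section{Computational Limits}\label{sec:comp}

In the continuous learning with errors (CLWE) problem, one observes pairs $(a_i,u_i)$ with $a_i\overset{iid}{\sim}N(0,I_d)$. In the \emph{planted} case, $u_i=a_i^Ts_0+e_i\bmod1$, where $s_0$ is uniform on $\sqrt d\,S_{d-1}$ and $e_i\overset{iid}{\sim}N(0,d^{-2q})$. In the \emph{null} case, the $u_i$ are independent and uniform modulo $1$. As is customary, we allow algorithms to operate on real numbers.

\begin{Assumption}\label{as:clwe}
For every fixed $q\ge1$, no randomized algorithm running in time ${\rm poly}(d)$ distinguishes the two cases with advantage bounded away from zero as $d\to\infty$.
\end{Assumption}

These parameters lie in the range of \citet[Section 3]{clwe}, who show that solving CLWE efficiently would give efficient quantum algorithms approximating worst-case lattice problems within polynomial factors. See also \citet{gvv}.

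\begin{Theorem}\label{thm:hard}
Let $X_i\sim N(0,I_p)$, and fix $\alpha,\gamma\in(0,1)$ and $A\ge1$. Let $n$ and $\epsilon$ be efficiently computable functions of $p$ with $p\le n\le p^A$, $1-\epsilon\ge p^{-A}$ and
$$n\le\frac{p^{1-\gamma}}{(1-\epsilon)^2}.$$
Under Assumption \ref{as:clwe}, no polynomial-time estimator satisfies $\inf_{b,Q}\Prob(|\wh\beta-\beta|\le p^A)\ge1-\alpha$ for all large $p$. In particular, no polynomial-time interval satisfies \eqref{eq:goal} for all large $p$.
\end{Theorem}

Under this assumption, Theorems \ref{thm:upper} and \ref{thm:hard} give a gap between the statistical and computational thresholds whenever $\eta$ is polynomially small in $p$.

\section{Beyond Continuous Designs}\label{sec:discrete}

Theorem \ref{thm:upper} is false under Assumption \ref{as:design} alone.

\begin{Proposition}\label{prop:lattice}
Let $X_i$ be uniform on $\{-1,1\}^p$ and suppose $\sqrt{n\eta^2}<1-2\alpha$. For every $T>0$ there is a $Q$ such that every interval satisfies $\inf_b\Prob(\beta\in\wh I,\ |\wh I|<T)<1-\alpha$.
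\end{Proposition}

So for bounded $p$ and $\alpha<1/2$, the condition of Theorem \ref{thm:convex} is optimal over the designs it covers. For general $p$, the term $1/\eta^2$ is the only extra cost of discreteness when the covariate of interest is independent of the others, as in a randomized experiment. Write $X_i=(x_i,w_i^T)^T$ and $b=(\beta,\theta^T)^T$.

\begin{Theorem}\label{thm:indep}
Suppose Assumption \ref{as:design} holds and $x_i$ is independent of $w_i$. There is an interval, not depending on $\epsilon$, that has coverage at least $1-\alpha$ for all $n$ and satisfies \eqref{eq:goal} whenever
$$n\ge C\left(\frac{p}{1-\epsilon}\log\frac{e}{1-\epsilon}+\frac1{(1-\epsilon)^2}\right),\qquad C=C(\alpha,K_1,K_2).$$
\end{Theorem}

For $\alpha<1/2$, both terms are necessary over this class, by Theorem \ref{thm:lower} for the Gaussian design and Proposition \ref{prop:lattice}. We have not determined the exact worst case over all designs satisfying Assumption \ref{as:design}. Up to constants, it lies between the bound in Theorem \ref{thm:indep} and $p/\eta^2$.

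\section{Proofs}\label{sec:proofs}

In the proofs of upper bounds, $n$ denotes the size of the block or half-block in use. This changes the sample size only by a factor depending on $\alpha$. We use four standard facts; see \citet{blm}, \citet{vershynin} and \citet{bbl}.
\begin{enumerate}
\item[(F1)] If $t$ is uniform on $[-1,1]^n$ and $F$ is Lipschitz, then ${\rm Var}\,F(t)\le\E\|\nabla F(t)\|^2$.
\item[(F2)] If the $Y_i$ are i.i.d.\ and $\E|Y_i|^j\le mC^jj!$ for all $j\ge2$, their average satisfies $\Prob(|\bar Y-\E Y_1|>t)\le2e^{-cnt^2/m}$ for $0<t\le m$, where $c$ depends only on $C$.
\item[(F3)] Under Assumption \ref{as:design}, if $n\ge p$, then $\Prob(\opnorm{\X}^2>C_0n)\le e^{-n}$ for some $C_0=C_0(K_1)$.
\item[(F4)] For a class of sets of VC dimension at most $d_0\le n$, let $\Delta=(d_0\log(en/d_0)+\log(1/\delta))/n$. With probability at least $1-\delta$, the empirical measure satisfies, for every set $S$ in the class,
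$$|P_n(S)-P(S)|\le C\min\Big\{\sqrt{P(S)\Delta}+\Delta,\ \sqrt{(d_0+\log(1/\delta))/n}\Big\}.$$
\end{enumerate}
The following lemma is proved in Section \ref{sec:tech}.

\begin{Lemma}\label{lem:matrix}
Suppose Assumption \ref{as:design} holds. Let $f_i:\R\to[-2,2]$ be i.i.d.\ random $2$-Lipschitz functions, independent of $\X$, with $\sup_a\E|f_i(a)|\le m$. If $0<t\le\min(m,1)$ and $nt^2/m\ge Cp\log(e/t)$, then with probability at least $1-e^{-cnt^2/m}$,
$$\sup_{\|v\|\le1}\opnorm{\frac1n\sum_{i=1}^nf_i(X_i^Tv)X_iX_i^T-\E f_1(X_1^Tv)X_1X_1^T}\le t.$$
\end{Lemma}

\subsection{Proofs of Lemma \ref{lem:cover} and Proposition \ref{prop:coord}}

\begin{proof}[Proof of Lemma \ref{lem:cover}]
On a block of full rank, $\wh b(\X,y)-b=\wh b(\X,z)$. This changes sign under $\X\mapsto-\X$, a map that preserves the rank and the law of $(\X,z)$. So the event that block $j$ has full rank and $\wh b_1^{(j)}>\beta$ has probability at most $1/2$. The same holds with the inequality reversed. The blocks are independent, so the interval misses $\beta$ with probability at most $2\cdot2^{-B}\le\alpha/2$.
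\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:coord}]
Replace $X_i$ by $s_iX_i$, where the $s_i$ are independent uniform signs. This preserves the law of the data and does not change the event in (ii). The vector $t=(s_i\omega_i)_{i\le n}$ is uniform on $[-1,1]^n$ and independent of $(\X,z)$. Fix $(\X,z)$ in the event of (ii). The objective becomes
$$L_t(v)=\frac1n\sum_i\left[t_i^+\ell(z_i-X_i^Tv)+t_i^-\ell(z_i+X_i^Tv)\right],$$
where $t_i^\pm=\max(\pm t_i,0)$. Note that $L_{-t}(v)=L_t(-v)$. Define the even functions
$$\Lambda(t)=\min_{\|v\|\le R}\lambda_{\min}\big(\nabla^2L_t(v)\big),\qquad\Gamma(t)=\|\nabla L_t(0)\|=\Big\|\frac1n\sum_it_i\ell'(z_i)X_i\Big\|.$$
For $u\in S_{p-1}$, we have $|u^T(\nabla^2L_t-\nabla^2L_{t'})u|\le\frac1n\sum_i|t_i-t_i'|(u^TX_i)^2$. Hence $\Lambda$ is $C_0$-Lipschitz. Since $V(0)\preceq\nu I$, the function $\Gamma$ is $\sqrt{\nu/n}$-Lipschitz, and
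\begin{equation}
\E_t\Gamma^2\le p\nu/n\le\delta\lambda^2R^2. \label{eq:grad}
\end{equation}

Consider the relatively open set $U=\{t:\Lambda(t)>\lambda,\ \Gamma(t)<\lambda R/4\}$. For $t\in U$, the minimizer $\wh v=\wh v(t)$ of $L_t$ over $\{\|v\|\le R\}$ satisfies
$$0\ge\nabla L_t(\wh v)^T\wh v\ge\lambda\|\wh v\|^2-\Gamma(t)\|\wh v\|.$$
So $\|\wh v\|<R/4$, and $\wh v$ is the only stationary point in the ball. The map $t\mapsto\wh v(t)$ is odd. It is Lipschitz on $U$, since $\lambda\|\wh v(t)-\wh v(t')\|\le\|\nabla(L_t-L_{t'})(\wh v(t'))\|$. Where no $t_i$ vanishes, the implicit function theorem gives, with $\mathbf H=\nabla^2L_t(\wh v)$,
$$\frac{\partial\wh v}{\partial t_i}=\frac1n\ell'(z_i-s_iX_i^T\wh v)\,\mathbf H^{-1}X_i.$$
The matrix $\mathbf H$ is the same for every $i$. Writing $\mathbf e_1$ for the first basis vector, we obtain
\begin{equation}
\|\nabla_t\wh v_1\|^2\le\frac1n\mathbf e_1^T\mathbf H^{-1}V(\wh v)\mathbf H^{-1}\mathbf e_1\le\frac{\nu}{n\lambda^2}\qquad\text{a.e.\ on }U. \label{eq:sens}
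\end{equation}

Set $\tau=\lambda^{-1}\sqrt{\nu/(\delta n)}$ and
$$\chi(t)=\Big[\frac{2\Lambda(t)}{\lambda}-3\Big]_0^1\Big[2-\frac{10\Gamma(t)}{\lambda R}\Big]_0^1,\qquad F(t)=\chi(t)\Big[\frac{\wh v_1(t)}{\tau}\Big]_{-1}^1.$$
The support of $\chi$ is a compact subset of $U$. Hence $F$, extended by zero, is Lipschitz on the cube. It is odd, so it has mean zero. By \eqref{eq:sens} and the Lipschitz bounds above, almost everywhere,
$$\|\nabla F\|^2\le C\Big(\delta+\lambda^{-2}\ind{\Lambda<2\lambda}+\frac{\nu}{n\lambda^2R^2}\Big).$$
The last term is at most $\delta$ by (iii), so (F1) gives $\E_tF^2\le C\delta+C\lambda^{-2}\Prob_t(\Lambda<2\lambda)$. By \eqref{eq:grad}, we also have $\Prob_t(\chi\ne1)\le\Prob_t(\Lambda<2\lambda)+100\delta$. All the conclusions hold when $\chi=1$ and $|F|<1$. Markov's inequality, followed by averaging over $(\X,z)$ with (i) and (ii), completes the proof.
\end{proof}

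\subsection{Proof of Lemma \ref{lem:pilot}}

Apart from the constant in the sample size condition, no constant in this proof depends on $\zeta$ or $\delta$.

\paragraph{Uniform deviation.}
Write $M_1=M(1)$ and $H=\E\wh H$. By independence of $X$ and $z$, $\sup_{\mu,a}H(r,\mu,a)=M(r)$. The slabs $\{(X,y):|y-\mu-X^Ta|\le u\}$ form a class of VC dimension $O(p)$, and $k(t)=\int_0^1\ind{|t|\le\sqrt{2\log(1/u)}}\,du$. So (F4) and Jensen's inequality give $r|\wh H-H|\le C(\sqrt{rM_1\Delta}+\Delta)$ for all $r\ge1$, $\mu$ and $a$. Taking $C(\delta,\zeta)$ large makes $\Delta/\eta$, and hence $\Delta/M_1$, as small as we wish. Thus, with probability at least $1-\delta$,
\begin{equation}
|\wh H(r,\mu,a)-H(r,\mu,a)|\le\zeta M_1r^{-1/2}\qquad\text{for all }r\ge1,\ \mu,\ a. \label{eq:unif}
\end{equation}
This step uses no assumption on the law of the design. We work on the event \eqref{eq:unif}, with $\zeta\le1/40$.

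\paragraph{Consequences of optimality.}
By \eqref{eq:unif}, $M_1/2\le\wh\eta\le2M_1$. Comparison with $r=1$ gives $W(\wt r)\wh H(\wt r,\wt\mu,\wt b)\ge\wh\eta$. Since $\wh H\le1/r$, this implies $\wh\eta\wt r\le2+(\wh\eta\wt r)^{1/6}$, so $\wh\eta\wt r\le4$. Hence $1\le W\le4$ on $[1,2\wt r]$, and
$$M(\wt r)\ge\wh\eta/4-\zeta M_1\ge M_1/10\ge\eta/15.$$
This is the first claim.

Let $\xi=20\zeta\kappa^3$, so that $\xi\ge20\zeta\wt r^{-1/2}$. For $r\ge\wt r$, optimality, \eqref{eq:unif} and $W(r)\ge W(\wt r)$ yield
\begin{equation}
\frac{M(r)}{M(\wt r)}\le\frac{W(\wt r)}{W(r)}\cdot\frac{H(\wt r,\wt\mu,\wt b)}{M(\wt r)}+\xi=\frac{W(\wt r)}{W(r)}\,\E h(X^T\wt v)+\xi. \label{eq:compare}
\end{equation}
Taking $r=\wt r$ gives
\begin{equation}
\E h(X^T\wt v)\ge1-\xi. \label{eq:near}
\end{equation}
Next take $r=\wt r\sqrt{1+s^2}$ with $0\le s\le1$. The left side of \eqref{eq:compare} then equals $\sup_t\E h(t+sG)$. Since $m\le2\wh\eta\wt r$, we have $rW'(r)=\frac16(r^{-1/6}+(\wh\eta r)^{1/6})\ge c\kappa$ on $[\wt r,2\wt r]$. Therefore, for an absolute constant $c_1>0$,
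\begin{equation}
\E h(t+sG)\le1-c_1\kappa s^2+\xi\qquad\text{for all }t\in\R,\ s\in[0,1]. \label{eq:heat}
\end{equation}

\paragraph{Curvature near the maximum.}
Let $c_*\in(0,1)$ be a small absolute constant, and take $\zeta$ so small that $4\xi\le c_*\kappa^2$. Define $S=\{t:h(t)\ge1-4\xi\}$. Taylor's theorem and \eqref{eq:deriv} give $\E h(t+sG)\ge h(t)+s^2h''(t)/2-Cs^4$. For $t\in S$, combining this with \eqref{eq:heat} at $s^2=\sqrt{c_*}\,\kappa$ gives
$$h''(t)\le-2c_1\kappa+2Cs^2+10\xi/s^2\le-2c_1\kappa+C\sqrt{c_*}\,\kappa.$$
Since $|h'''|\le C$, a small enough $c_*$ ensures that
\begin{equation}
h''\le-c_*\kappa\quad\text{on }[t-c_*\kappa,\ t+c_*\kappa],\qquad\text{for every }t\in S. \label{eq:concave}
\end{equation}
Suppose two points of $S$ are at distance $d\le c_*\kappa$. By \eqref{eq:concave}, $h$ is at least $1-4\xi+c_*\kappa d^2/8$ at their midpoint. As $h\le1$, this forces $d\le C\sqrt\zeta\,\kappa$. Covering by intervals of length $c_*\kappa$, we conclude that any interval of length $l$ meets $S$ in Lebesgue measure at most $C\sqrt\zeta(\kappa+l)$.

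\paragraph{Localization.}
By \eqref{eq:near} and Markov's inequality, $\Prob(X^T\wt v\in S)\ge3/4$. By Assumption \ref{as:design}, $\Prob(|X^T\wt v|>2K_1\|\wt v\|)\le1/4$. So $X^T\wt v$ lies in
$$S'=S\cap\big[-2K_1\|\wt v\|,\ 2K_1\|\wt v\|\big]$$
with probability at least $1/2$. If $\wt v\ne0$, the density of $X^T\wt v$ is at most $K_3/\|\wt v\|$, and therefore
$$\frac12\le C\sqrt\zeta\Big(\frac{\kappa}{\|\wt v\|}+1\Big).$$
For small $\zeta$ this gives $\|\wt v\|\le C_*\sqrt\zeta\,\kappa$, a bound that is trivial if $\wt v=0$. Finally, $S'$ is nonempty and, for small $\zeta$, lies within $c_*\kappa$ of the origin. So \eqref{eq:concave} gives $h''(0)\le-c_*\kappa$. \qed

\subsection{Proofs of Theorems \ref{thm:convex} and \ref{thm:upper}}

Coverage follows from Lemma \ref{lem:cover}. By Lemma \ref{lem:matrix} with $f_i\equiv1$, a block has full rank with probability at least $1-e^{-cn}$ when $n\ge Cp$. It suffices to show, for each fixed $\delta$, that a block estimator satisfies $|\wh b_1-\beta|\le C(\delta)/\sqrt{n\eta^2}$ with probability at least $1-C\delta$. We then take $\delta$ to be a small multiple of $\alpha/B$ and use a union bound.

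\begin{proof}[Proof of Theorem \ref{thm:convex}]
Apply Proposition \ref{prop:coord} with $\ell=\log\cosh$ and $R=1$. Since $|\ell'|\le1$, (F3) gives (ii) with $\nu=2C_0$.

Let $m=\Prob(|z|\le1)\ge\eta/2$ and $f_i(a)=\omega_i\ind{|z_i|\le1}\ell''(z_i-a)$. Convexity gives $\nabla^2L(v)\succeq\frac1n\sum_if_i(X_i^Tv)X_iX_i^T$. By Assumption \ref{as:design} and the Cauchy--Schwarz inequality, there is a constant $T$ such that $\E(u^TX)^2\ind{|X^Tv|\le T}\ge1/(2K_2)$ whenever $\|u\|=1$ and $\|v\|\le1$. Hence
$$\E f_1(X_1^Tv)X_1X_1^T\succeq\frac{m\,\ell''(1+T)}{4K_2}I=:3\lambda I,$$
where we may enlarge $T$ so that $\lambda<m$.

We have $n\eta\ge Cp/\eta\ge Cp\log(e/\eta)$. So Lemma \ref{lem:matrix} applies with $t=\lambda$, and its failure probability is at most $e^{-cn\eta}\le\delta\lambda^2$. This is (i). Condition (iii) follows from $n\eta^2\ge Cp$. By convexity, the stationary point $\wh v$ equals $\wh b-b$. The result follows because $\lambda\gtrsim\eta$.
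\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Condition on $D_1$ in the event of Lemma \ref{lem:pilot}, and use the notation \eqref{eq:defs}. Then
\begin{equation}
m\kappa^6\ge m/\wt r=M(\wt r)\ge\eta/15. \label{eq:mass}
\end{equation}
We apply Proposition \ref{prop:coord} on $D_2$, with noise $z_i'$, loss $\ell=-k$ and variable $v=(a-b)/\wt r$. By Lemma \ref{lem:pilot} and \eqref{eq:deriv},
$$\E\nabla^2L(v)=-\frac m2\,\E\big[h''(X^Tv)XX^T\big]\succeq\frac m2\Big(\frac{c_*\kappa}{K_2}-C\|v\|\Big)I.$$
So $\E\nabla^2L(v)\succeq3\lambda I$ for $\|v\|\le R$, where $R=c_2\kappa$, $\lambda=c_2m\kappa$, and $c_2\in(0,1)$ does not depend on $\zeta$. We now fix $\zeta$ so that $\|\wt v\|\le R/4$.

For (i), use Lemma \ref{lem:matrix} with $f_i(a)=-\omega_ik''(z_i'-a)$ and $t=\lambda$. Here $\sup_a\E|f_i(a)|\le Cm$ by \eqref{eq:deriv}. By \eqref{eq:mass}, both $\lambda^2/m$ and $\lambda$ are at least $c\eta$. So \eqref{eq:sharp} implies the hypothesis of the lemma, and the failure probability is at most $e^{-cn\eta}\le\delta\lambda^2$.

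For (ii), use (F3) and Lemma \ref{lem:matrix} with $f_i(a)=k'(z_i'-a)^2+k'(z_i'+a)^2$ and $t=m$. Again $\sup_a\E f_i(a)\le Cm$, so (ii) holds with $\nu=Cm$. Condition (iii) becomes $nm\kappa^4\ge Cp/\delta$, which follows from \eqref{eq:sharp} and \eqref{eq:mass}.

The resulting stationary point $\wh v$ is within $R/2$ of $\wt v$, and every other stationary point is at distance at least $3R/4$ from $\wt v$. Algorithm \ref{alg:mode} therefore returns $b+\wt r\wh v$. Finally,
$$|\wh b_1-\beta|\le\frac{C(\delta)\,\wt r}{\kappa\sqrt{nm}}=\frac{C(\delta)}{M(\wt r)\sqrt n}\cdot\frac{\sqrt m}{\kappa}\le\frac{15\,C(\delta)}{\sqrt{n\eta^2}},$$
because $\sqrt m\le m^{1/6}\le\kappa$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}

Let $\tau=A/\sqrt{n\eta^2}$. First suppose $n<p$. By Assumption \ref{as:density}, $X_i$ lies in any given proper subspace with probability zero. So the first basis vector is almost surely outside the row space of $\X$. Under the prior $b\sim N(0,T^2I_p)$, the law of $b_1$ given $(\X,\X b,z)$ is Gaussian, with variance tending to infinity as $T\to\infty$. The probability of covering $b_1$ with length at most $\tau$ tends to zero, which proves the claim with $j=1$.

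Now suppose $n\ge p$. Choose an integer $N$ with $2(2+\log2)/\log N<1-\alpha$. Let $b=\tau(J+U)$, where $J$ is uniform on $\{0,\dots,N-1\}^p$ and $U$ is independent and uniform on $[0,1)^p$. Take $Q=N(0,\sigma^2)$ with $\sigma=D/\eta$, where $D\ge2$ is a constant chosen below. The noise density is $f=\eta\phi_1+(1-\eta)\phi_\sigma$.

Let $P_J$ be the law of the data given $J$. Let $P_\circ$ be the law with the same design under which the $y_i$ are i.i.d.\ $N(0,\sigma^2)$ and independent of $\X$. If $b,b'$ are independent draws given $J$, then
$$1+\chi^2(P_J\|P_\circ)=\E_{b,b'}\big[\E_X\Psi(X^Tb,X^Tb')\big]^n,\qquad\Psi(a,a')=\int\frac{f(y-a)f(y-a')}{\phi_\sigma(y)}\,dy.$$
Write $\bar a=(a+a')/2$. For $s\in\{1,\sigma\}$,
$$\int\frac{\phi_s(y-a)\phi_\sigma(y-a')}{\phi_\sigma(y)}\,dy=\exp\Big(\frac{aa'}{\sigma^2}-\frac{(a')^2(\sigma^2-s^2)}{2\sigma^4}\Big)\le e^{\bar a^2/\sigma^2}.$$
Using $y^2\le2\bar a^2+2(y-\bar a)^2$ and $\sigma\ge2$, we also have
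$$\int\frac{\phi_1(y-a)\phi_1(y-a')}{\phi_\sigma(y)}\,dy=\frac{\sigma e^{-(a-a')^2/4}}{\sqrt{2\pi}}\int e^{-(y-\bar a)^2+y^2/(2\sigma^2)}\,dy\le\sigma e^{-(a-a')^2/4}e^{\bar a^2/\sigma^2}.$$
Together these give $\Psi(a,a')\le e^{\bar a^2/\sigma^2}\big(1+D\eta\,e^{-(a-a')^2/4}\big)$.

The vector $\bar b=(b+b')/2$ satisfies $\|\bar b\|/\sigma\le(NA/D)\sqrt{p/n}$. By sub-Gaussianity and $p\le n$, we can fix $D=D(N,A,K_1)$ so that $\E_Xe^{2(X^T\bar b)^2/\sigma^2}\le1+p/n\le2$. By Assumption \ref{as:density}, $\E_Xe^{-(X^T(b-b'))^2/2}\le\min\{1,\sqrt{2\pi}K_3/\|b-b'\|\}$. The Cauchy--Schwarz inequality yields
$$\E_X\Psi(X^Tb,X^Tb')\le1+\frac pn+CD\eta\min\{1,\|b-b'\|^{-1/2}\}.$$
Put $l=\log(e/\eta)$, so that $n\eta\le cpl$, and take $c\le1/(4CD)$. Then
\begin{align*}
1+\chi^2(P_J\|P_\circ)&\le e^p\,\E\exp\Big(\frac{pl}{4}\min\{1,\|b-b'\|^{-1/2}\}\Big)\\
&\le e^p\Big(e^{p/4}+(e/\eta)^{p/4}\,\Prob(\|b-b'\|\le l^2)\Big).
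\end{align*}
A ball of radius $l^2$ has volume at most $(5l^2/\sqrt p)^p$. Given $J$, the vector $b$ is uniform on a cube of side $\tau$, and $\tau\sqrt p\ge A/\sqrt{c\eta l}$. Hence
$$(e/\eta)^{p/4}\,\Prob(\|b-b'\|\le l^2)\le\Big(\frac{5e^{1/4}\sqrt c}{A}\,\eta^{1/4}l^{5/2}\Big)^p\le1$$
for small $c$, because $\eta^{1/4}l^{5/2}$ is bounded on $(0,1]$. We conclude that ${\rm KL}(P_J\|P_\circ)\le\log(1+\chi^2(P_J\|P_\circ))\le2p$ for every $J$.

The coordinates of $J$ are independent, so the mutual informations satisfy
$$\sum_{j=1}^pI(J_j;\X,y)\le I(J;\X,y)\le2p.$$
Thus $I(J_j;\X,y)\le2$ for some $j$, and for every $j$ if the design is exchangeable. An interval of length at most $\tau$ meets at most two of the cells $[\tau i,\tau(i+1))$. Suppose $\wh I$ contained $b_j$ and had length at most $\tau$ with probability at least $1-\alpha$. Choosing one of these cells at random would then recover $J_j$ with probability at least $(1-\alpha)/2$. Fano's inequality bounds this probability by $(2+\log2)/\log N$, contradicting the choice of $N$. \qed

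\subsection{Proof of Theorem \ref{thm:hard}}

Suppose such an estimator exists. Given $d$, set
$$p=\lceil d^{2/\gamma}\rceil,\qquad\sigma=\frac1{4\eta},\qquad\tau=2\sqrt{d/p},\qquad\rho=d^{-q},$$
where $q$ is fixed and so large that $\rho p^A\le\tau$. Then $\sigma\to\infty$ and $\tau^2n/\sigma^2\le64p^{-\gamma/2}$. We construct a distinguisher from $n$ CLWE samples.

\paragraph{Making the secret Gaussian.}
Draw $Z\sim\tau^2\chi^2_p$, so that $Z\ge d$ with probability $1-o(1)$. Append $p-d$ independent standard normal coordinates to each $a_i$, and add $\sqrt{(Z-d)^+}\,a_{i,d+1}$ to $u_i$. Then apply one Haar-distributed orthogonal matrix to all the $a_i$, obtaining $X_i\overset{iid}{\sim}N(0,I_p)$. In the planted case the new secret has uniform direction and squared norm $\max(Z,d)$. So, up to $o(1)$ in total variation,
$$u=\X s+e\bmod1,\qquad s\sim N(0,\tau^2I_p),\qquad e\sim N(0,\rho^2I_n),$$
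with $\X,s,e$ independent. In the null case, $u$ remains uniform and independent of $\X$.

\paragraph{The distinguisher.}
With probability $1-o(1)$, we have $\tau^2\X\X^T\preceq\sigma^2I_n/2$ and the first column of $\X$ has squared norm at most $2n$. If either condition fails, answer ``null''. Otherwise draw, independently,
$$g\sim N(0,\sigma^2I_n-\tau^2\X\X^T),\qquad b^0\sim N(0,p^2I_p).$$
Let $r_i$ be the point of $u_i+\mathbb Z$ nearest to $g_i$, and set $y=\X b^0+r$. Run the estimator on $(\X,y/\rho)$, and let $\wh\beta$ be $\rho$ times its output. Answer ``planted'' if and only if $|\wh\beta-b^0_1|\le\tau\log p$.

\paragraph{The planted case.}
Here $y=\X(b^0+s)+z$, where $z_i$ is the point of $e_i+\mathbb Z$ nearest to $\xi_i$ and $\xi=g-\X s$. Given $\X$, the vector $\xi$ has law $N(0,\sigma^2I_n)$ and is independent of $e$. Thus the $z_i$ are i.i.d.\ given $\X$, with density
$$f(t)=\Prob(|\xi_1-t|\le1/2)\sum_{j\in\mathbb Z}\phi_\rho(t-j)\ge\phi_\sigma(|t|+1/2)\sum_{j\in\mathbb Z}\phi_\rho(t-j),$$
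which does not depend on $\X$.

We claim that $f\ge\eta\phi_\rho$ when $\sigma\ge2$ and $\rho\le1$. For $|t|\le1$, keep the term $j=0$ and use $\phi_\sigma(3/2)\ge1/(4\sigma)=\eta$. For $|t|>1$, keep the integer nearest to $t$. Since $(t^2-1/4)/\rho^2\ge(|t|+1/2)^2/\sigma^2$,
$$f(t)\ge\phi_\sigma(|t|+1/2)\,\phi_\rho(1/2)\ge\frac{\phi_\rho(t)}{\sqrt{2\pi}\,\sigma}\ge\eta\phi_\rho(t).$$
Hence $z_i/\rho$ follows \eqref{eq:noise} for some $Q$.

The law of $(\X,b^0+s,z)$ is within $\E\|s\|/p=o(1)$ in total variation of the law of $(\X,b^0,z)$. Under the latter, the coefficient vector is independent of the design and the noise, so the guarantee of the estimator applies. Therefore $|\wh\beta-b^0_1-s_1|\le\rho p^A\le\tau$ with probability at least $1-\alpha-o(1)$. As $s_1\sim N(0,\tau^2)$, we answer ``planted'' with probability at least $1-\alpha-o(1)$.

\paragraph{The null case.}
Now $r=g+U$, where $U$ is uniform on $[-1/2,1/2]^n$ and independent of $(\X,g,b^0)$. Given $\X$, write $g=g'+g''$ with independent Gaussian summands and $g'\sim N(0,\sigma^2I_n/2)$. Conditionally on $\X,y,g'',U$ and $b^0_2,\dots,b^0_p$, the variable $b_1^0$ is Gaussian with inverse variance at most $4n/\sigma^2+p^{-2}$. So we answer ``planted'' with probability at most
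$$\tau\log p\,\sqrt{4n/\sigma^2+p^{-2}}=o(1).$$
The advantage is at least $1-\alpha-o(1)$, contradicting Assumption \ref{as:clwe}. The statement about intervals follows by taking the midpoint. \qed

\subsection{Proofs of Proposition \ref{prop:lattice} and Theorem \ref{thm:indep}}

\begin{proof}[Proof of Proposition \ref{prop:lattice}]
Let $q=(1-\eta)/(1+\eta)$, and let $\Prob(Z=j)=\eta q^{|j|}$ for $j\in\mathbb Z$. The noise $z=G+TZ$ has the form \eqref{eq:noise}. The Hellinger affinity between the laws of $Z$ and $Z\pm1$ is $2\eta\sqrt q/(1-q)=\sqrt{1-\eta^2}$. By tensorization and data processing, the laws of the data under $b=0$ and $b=(T,0,\dots,0)^T$ are at total variation distance at most
$$\sqrt{1-(1-\eta^2)^n}\le\sqrt{n\eta^2}<1-2\alpha.$$
The events $\{0\in\wh I,\ |\wh I|<T\}$ and $\{T\in\wh I,\ |\wh I|<T\}$ are disjoint. So they cannot both have probability at least $1-\alpha$ under their respective laws.
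\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:indep}]
Split the sample in half, returning $\R$ if a half is empty. Let $(\wt\mu,\wt b)$ maximize $\wh H(1,\cdot,\cdot)$ on the first half, and let $\wt\theta$ consist of the last $p-1$ coordinates of $\wt b$. On the second half, define
$$Z_n(t,\mu)=\frac1n\sum_i{\rm sign}(x_i)\ind{y_i-\wt\theta^Tw_i-tx_i\le\mu}.$$
Let $Z(t,\mu)$ be its mean given the first half. The sets involved form a class of bounded VC dimension. By (F4), there is $C_\alpha$, depending only on $\alpha$, such that $\sup_{t,\mu}|Z_n-Z|\le C_\alpha/\sqrt n$ with probability at least $1-\alpha/2$. Set
$$\wh I=\Big\{t:\sup_\mu|Z_n(t,\mu)|\le C_\alpha/\sqrt n\Big\}.$$
This is an interval because $Z_n$ is nondecreasing in $t$. The variable $\bar z=z+(\theta-\wt\theta)^Tw$ is independent of the symmetric variable $x$. So for $r\ge0$,
$$Z(\beta\pm r,\mu)=\pm\tfrac12\Prob\big(\mu-r|x|<\bar z\le\mu+r|x|\big).$$
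Taking $r=0$ proves coverage.

By \eqref{eq:unif}, with probability at least $1-\alpha/2$ we have $\E k(\bar z+(\beta-\wt b_1)x-\wt\mu)\ge\eta/2$. By independence, $\E k(\bar z-\mu_0)\ge\eta/2$ for some $\mu_0$. Partitioning the line into intervals of length $a\le1$ shows that $\E k(\bar z-\mu_0)\le(C/a)\sup_\mu\Prob(|\bar z-\mu|<a)$. Also $\Prob(|x|\ge c)\ge c$ by the Paley--Zygmund inequality. Together these give
$$\sup_\mu|Z(\beta\pm r,\mu)|\ge c\eta\min(r,1).$$
Since $n\eta^2\ge C$, the right side exceeds $2C_\alpha/\sqrt n$ for all $r\ge C'/\sqrt{n\eta^2}$, with $C'$ a suitable constant. No such $\beta\pm r$ belongs to $\wh I$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:matrix}}\label{sec:tech}

Fix $u\in S_{p-1}$ and $v$, and let $Y_i(v)=f_i(X_i^Tv)(u^TX_i)^2$. Conditioning on $X_i$ gives
$$\E|Y_i(v)|^j\le2^{j-1}m\,\E|u^TX_i|^{2j}\le mC^jj!.$$
Let $Y_i'=(u^TX_i)^2\ind{|u^TX_i|>T}$, where $T^2=C_1/t$. Then $\E(Y_i')^j\le T^{-2}\E|u^TX_i|^{2j+2}$. For $C_1$ large, this gives $\E Y_i'\le t/64$ and $\E(Y_i')^j\le mC^jj!$. By (F2), with probability at least $1-4e^{-cnt^2/m}$,
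\begin{equation}
|\bar Y(v)-\E Y_1(v)|\le t/8\qquad\text{and}\qquad\bar Y'\le t/32. \label{eq:net}
\end{equation}

Take a union bound over a $1/4$-net of $S_{p-1}$ for $u$, and a $c_3t^2$-net of the unit ball for $v$. There are at most $e^{Cp\log(e/t)}$ pairs. Since $n\ge nt^2/m\ge Cp\log(e/t)$, with probability at least $1-e^{-cnt^2/m}$ the bounds \eqref{eq:net} hold for all pairs and the event in (F3) does not occur. For $\|v-v'\|\le c_3t^2$,
$$|Y_i(v)-Y_i(v')|\le2T^2|X_i^T(v-v')|+4Y_i'.$$
Both the sample average and the expectation of the right side are at most $Cc_3t+t/8$, which is at most $3t/16$ for small $c_3$. So $|\bar Y(v)-\E Y_1(v)|\le t/2$ for all $\|v\|\le1$ and all $u$ in the net. The operator norm of a symmetric matrix is at most twice the maximum of its absolute quadratic form over a $1/4$-net. This proves the lemma. \qed

\end{document}
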